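\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{paralist}

\newtheorem{fact}{Fact}

\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\Mix}{\mathsf{Mix}}
\newcommand{\cut}[1]{{#1}^{\mathsf{c}}}
\newcommand{\spl}[1]{{#1}^{\mathsf{s}}}
\newcommand{\tok}{\mathrm{tok}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Cnf}{\mathrm{Cnf}}
\newcommand{\Bod}{\mathrm{Bod}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cin}{c_{\mathrm{in}}}
\newcommand{\sparagraph}[1]{\smallskip\noindent{\bf #1}\ }

\begin{document}

\title{An Undecidability Theorem for\\ Star-Free Expressions with Shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper proves that no algorithm decides whether a regular language
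can be built from finite languages by boolean operations,
concatenation and shuffle. Restivo's problem of characterizing these
\emph{intermixed} languages thus has no effective solution. Membership
in the class is $\Sigma^0_1$-complete over two letters, and it remains
undecidable for the boolean combinations of shuffles of two star-free
languages. The proof treats shuffle as a separating conjunction and
bounds the quantifier hidden in it, as is done in decision procedures
for Separation Logic.
\end{abstract}

\section{Introduction}

The \emph{star-free} languages are obtained from finite languages by
boolean operations and concatenation. They are exactly the languages
definable in first-order logic \cite{McNaughtonPapert71}, and a
theorem of Sch\"utzenberger \cite{Schutzenberger65} decides whether a
given automaton accepts one of them. If concatenation is read as
sequential composition, the natural operation to add next is the
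\emph{shuffle} $\sh$, which interleaves two words in all possible ways
and models parallel composition. Restivo asked for a characterization
of the resulting class, whose members are called \emph{intermixed}.
Berstel, Boasson, Carton, Pin and Restivo \cite{BBCPR10} obtained
partial results in 2010 and left the problem open.

Shuffle is a separating conjunction, in the sense of Separation Logic
\cite{Reynolds02}. Indeed, a word belongs to $K_1 \sh K_2$
when \begin{inparaenum}[(i)]
\item its positions can be divided into two disjoint sets, such that
\item the two subwords, each read on its own, belong to $K_1$ and $K_2$.
\end{inparaenum}
This is enough for some modular counting. For instance, we have
\[(abab)^* = (ab)^* \cap \big((aab)^* \sh b^*\big)\enspace,\]
where the three languages on the right are star-free and the one on
the left is not (cf.\ \cite{BBCPR10}). The second operand removes
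every other $b$, and the first operand uses the holes as marks.

Such marks are unreliable, because an operand does not see where the
letters of the other one were located. A division of the positions
that makes a mark in one place may also remove letters, unnoticed, in
another. For this reason some regular languages, such as $(aa)^*$, are
not intermixed \cite{BBCPR10}. To recognize the intermixed languages,
one must determine whether this loss of information can be repaired by
nesting shuffles, concatenations and negations to any depth.

This paper shows that the question is undecidable. Our first step resembles the
idea behind the decision procedure of Reynolds, Iosif, Serban and King
\cite{RISK16} for Separation Logic. They turn each separating
connective into an explicit quantifier over \emph{labels} of its
operands, and confine this quantifier to a bounded set, because a
formula counts anonymous memory cells only up to a threshold. On
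words, long runs of one letter take the place of the anonymous cells.
We use bounded sets of labels to find out what a shuffle is forced
to overlook.

\sparagraph{Contributions} First, we exhibit two patterns over
$\set{a,b}$, called $\alpha$ and $\beta$, such that, informally, a
shuffle which makes marks all along a word must overlook one of them,
and can choose which. This gives a sufficient condition for a parity
language to be intermixed, and a sufficient condition for it not to
be. Second, we compute from each Turing machine a language that meets
the former condition if the machine accepts, and the latter if it
rejects (Theorem \ref{thm:main}). The consequences
are:
\begin{compactenum}
\item Deciding whether a regular language is intermixed is
  $\Sigma^0_1$-complete, over any alphabet with at least two
  letters. Over one letter the problem is decidable.
\item Membership is undecidable for every class of intermixed
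  languages that contains the boolean combinations of shuffles of two
  star-free languages. Hence no positive bound on the nesting depth of
  shuffle restores decidability.
\item No recursively enumerable set of $\omega$-identities
  characterizes the intermixed languages, and the size of a smallest
  defining expression has no computable bound.
\end{compactenum}

\sparagraph{Related Work} Closure under shuffle was first studied for
varieties of languages. Perrot \cite{Perrot78} treated the commutative
case, and \'Esik and Simon \cite{EsikSimon98} proved that the only
non-commutative variety closed under shuffle is that of all regular
languages. Cano G\'omez and Pin \cite{CanoPin04} found a largest proper
positive variety closed under shuffle, and showed that it is
decidable. These results do not settle Restivo's problem, because the
intermixed languages are not closed under inverse morphisms.

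The closest work is \cite{BBCPR10}. It shows that intermixed languages
satisfy the identities
\begin{equation}\label{eq:identities}
x^{\omega+1} = x^\omega \qquad\text{and}\qquad
(x^\omega y^\omega)^{\omega+1} = (x^\omega y^\omega)^\omega\enspace,
\end{equation}
where $x$ and $y$ range over letters, and it studies smaller classes
generated by restricted shuffles. Our Lemma \ref{lemma:stable} is a
form of (\ref{eq:identities}), proved again here for completeness, and
Example \ref{ex:small} shows that these identities are not sufficient.
Castiglione and Restivo \cite{CastiglioneRestivo12} give conditions
under which a shuffle of star-free languages is star-free, and Restivo
\cite{Restivo15} surveys the area. We know of no earlier result that
settles the decidability of the class.

Without shuffle, Sch\"utzenberger's algorithm extends to the star-free
closures of many other classes \cite{PlaceZeitoun23}. Membership
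questions for various sets of operators are raised in the recent
survey \cite{KutribWendlandt26}. On the negative side, Auinger and
Steinberg \cite{AuingerSteinberg03} construct decidable
pseudovarieties of monoids that become undecidable under the power
operator, which is the algebraic counterpart of shuffle. There the
starting class is built for the purpose, whereas here it consists of
the finite languages.

The scheme of labeling and bounding in \cite{RISK16}
rests on a small model property due to Calcagno, Yang and O'Hearn
\cite{CalcagnoYangOHearn01,YangPhD}. We build our labels with two classical
tools, the Sch\"utzenberger product \cite{Schutzenberger65} and the
power monoid \cite{Perrot78}. The arguments concerning concatenation
are the usual ones for star-free languages.

\section{Preliminaries}

Unless stated otherwise, the alphabet is $\Sigma = \set{a,b}$. We write
$\varepsilon$ for the empty word and $\sd$ for the symmetric difference
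of sets. A \emph{factor} of a word consists of consecutive
positions. A \emph{run} is a maximal non-empty factor in which all
letters are equal.

A morphism $h : \Sigma^* \to M$ into a monoid \emph{recognizes} a
language $K$ if $K = h^{-1}(h(K))$. A morphism $g$ \emph{refines} $h$
if $g(u)=g(v)$ implies $h(u)=h(v)$. An element $m$ is
\emph{idempotent} if $mm=m$, and each element $m$ of a finite
semigroup has a unique idempotent power $m^\omega$. A set $J \subseteq
M$ is an \emph{ideal} if $MJM \subseteq J$. Pairs are multiplied
componentwise, and sets are multiplied by $PQ = \set{pq \mid p \in P,\
q \in Q}$.

We view words as labeled linear orders and use two classical
theorems. A language is star-free if and only if it is definable in
first-order logic \cite{McNaughtonPapert71}. It is regular if and only
if it is definable in monadic second-order logic, with effective
translations in both directions \cite{Buchi60}.

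\subsection{Intermixed Languages}

A \emph{split} of a word $w$ assigns each position to side $1$ or to
side $2$. Its \emph{parts} $w_1$ and $w_2$ are the words spelled by the
positions of each side, from left to right. \emph{Expressions} have the
syntax:
\[\phi \ := \ \emp \mid a \mid b \mid \phi_1 \cdot \phi_2 \mid
\phi_1 \sh \phi_2 \mid \phi_1 \wedge \phi_2 \mid \neg\phi_1\]
The boolean connectives have their usual meaning, and:
\[\begin{array}{lcl}
w \models \emp & \iff & w = \varepsilon \\
w \models c & \iff & w = c, \text{ for } c \in \Sigma \\
w \models \phi_1 \cdot \phi_2 & \iff & w_1 \models \phi_1 \text{ and }
  w_2 \models \phi_2, \text{ for some factorization } w = w_1w_2 \\
w \models \phi_1 \sh \phi_2 & \iff & w_1 \models \phi_1 \text{ and }
  w_2 \models \phi_2, \text{ for the parts } w_1,w_2 \text{ of some split of } w
\end{array}\]
The symbol $\sh$ also denotes the corresponding operation on
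languages. A language is \emph{intermixed} if an expression defines
it, and \emph{star-free} if an expression without $\sh$ does. We write
$\Mix$ for the class of intermixed languages, and $\Mix_1$ for the
boolean combinations of languages $K_1 \sh K_2$ with $K_1,K_2$
star-free. Since $K = K \sh \set{\varepsilon}$, every star-free language
is in $\Mix_1$. The \emph{membership problem} for a class asks whether
the language of a given finite automaton belongs to that class.

\section{Reducing Shuffle to Quantifiers Over Bounded Sets of Labels}
\label{sec:labels}

The semantics of $\sh$ quantifies over all sets of positions of a
word. In this section we replace this range by a finite set that does
not depend on the word.

An \emph{abstraction} is a surjective morphism $h : \Sigma^* \to M$
onto a finite monoid, such that $h^{-1}(1)=\set{\varepsilon}$. The
\emph{label} of a split with parts $w_1,w_2$ is the pair
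$(h(w_1),h(w_2))$. We define two maps from words to subsets of $M
\times M$:
\[\begin{array}{lcl}
\cut{h}(w) & = & \set{(h(w_1),h(w_2)) \mid w = w_1w_2}\enspace, \\
\spl{h}(w) & = & \set{t \mid t \text{ is the label of a split of } w}\enspace.
\end{array}\]
Let $h_0$ be the abstraction whose four classes are
$\set{\varepsilon}$, $\set{a}$, $\set{b}$ and the set of all longer
words, and let $h_{k+1} = \spl{(\cut{h}_k)}$.

\begin{lemma}\label{lemma:labels}
If $h$ is an abstraction, then $\cut{h}$ and $\spl{h}$, viewed as maps
onto their images, are abstractions that refine $h$, and the product
in the image of $\spl{h}$ is the product of sets. Every intermixed
language is recognized by some $h_k$.
\end{lemma}

In \cite{RISK16}, the number of anonymous cells that matter to a
separating conjunction is the sum of the numbers that matter to its
operands. The same holds for the length of a run. We say that $h$ is
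\emph{$n$-stable}, for $n \geq 2$, if
\[h(a^n)=h(a^{n+1}), \qquad h(b^n)=h(b^{n+1}), \qquad
h((a^nb^n)^n)=h((a^nb^n)^{n+1})\enspace,\]
and \emph{stable} if this holds for some $n$. An $n$-stable abstraction
is $N$-stable for all $N \geq n$. It also takes a single value on the
\emph{$n$-fillers}, which are the words $a^{i_0}b^{j_1}a^{i_1} \cdots
b^{j_r}a^{i_r}$ in which $r$ and all exponents are at least $n$. Note
that the product of two $n$-fillers is an $n$-filler.

The next lemma says that a word made of sufficiently long runs has
only two kinds of splits. Either one side keeps the shape of the word,
or anything can be inserted without changing the label.

\begin{lemma}\label{lemma:seam}
Let $h$ be an $n$-stable abstraction and $w$ be a non-empty word whose
runs all have length at least $2n$. For each split of $w$, with label
$t$, one of the following holds:
\begin{compactenum}
\item\label{it:owner} one side receives at least $n$ letters of every
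  run of $w$, or
\item\label{it:seam} there is a factorization $w=w'w''$, at the border
  between two consecutive runs, such that $t \in \spl{h}(w'xw'')$ for
  all $x \in \Sigma^*$.
\end{compactenum}
\end{lemma}

\begin{lemma}[cf.\ \cite{BBCPR10}]\label{lemma:stable}
If an abstraction $h$ is stable, then so are $\cut{h}$ and
$\spl{h}$. In particular, every $h_k$ is stable.
\end{lemma}

\section{An Encoding of Tokens Between Long Runs}
\label{sec:tokens}

We now store information in short patterns, separated by long runs. A
run is \emph{long} if its length is at least $7$. A word that begins
and ends with a long run has a unique factorization $r_0 g_1 r_1 \cdots
g_m r_m$, with $m \geq 0$, where $r_0,\ldots,r_m$ are all its long
runs. The factors $g_i$ are its \emph{gaps}. Such a word $w$ is
\emph{well formed} if each non-empty gap occurs in the table:
\[\begin{array}{l@{\quad}|@{\quad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
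\text{gap} & bab & aba & b^3 & b^6 & b^4 \text{ or } b^5 \\ \hline
\text{token} & \alpha & \beta & \sigma & \sharp & \flat
\end{array}\]
In this case $\tok(w)$ is the sequence of tokens of its non-empty
gaps. The token $\sharp$ serves as a separator, and $\flat$ as a marked
separator. For a language $K$ of token words and $j \in \set{7,9}$, let
$\Enc_j(K)$ be the set of well formed words $w$ such that $\tok(w) \in
K$ and all long runs of $w$ have length at least $j$.

\begin{lemma}\label{lemma:encoding}
If $K$ is star-free, then $\Enc_j(K)$ is star-free. If $K$ is regular,
then an automaton for $\Enc_j(K)$ can be computed from one for $K$.
\end{lemma}

\begin{example}\label{ex:tokens}
The word $a^9\,bab\,a^9b^9\,aba\,b^9a^9\,b^6\,a^9$ has the tokens
$\alpha\beta\sharp$. Give to side $2$ the last $a$ of the first run and
both $b$'s of the first gap. The parts of this split are
$a^{18}b^9\,aba\,b^9a^9\,b^6\,a^9$ and $abb$. The first part is well
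formed, and $\alpha$ has disappeared from it. To make $\beta$
disappear, side $2$ would need a factor $aa$ or $aba$, which no word of
$(abb)^*$ has. For $(aab)^*$ the roles of $\alpha$ and $\beta$ are
exchanged. \hfill$\blacksquare$
\end{example}

A \emph{block system} is a pair $(V,U)$ of star-free languages $U
\subseteq V \subseteq \set{\alpha,\beta,\sigma}^+$. The words of $V$ are
called \emph{blocks}. The system defines the regular language
\[L(V,U) = \Enc_9\big(\set{v_1\sharp \cdots v_n\sharp \mid n \geq 0,\
v_1,\ldots,v_n \in V,\ |\set{i \mid v_i \in U}| \text{ is even}}\big)\enspace.\]
We also put $X_V = \Enc_9((V\sharp)^*)$. For $\tau \in
\set{\alpha,\beta}$ and token words $u,u'$, we write $u \leq_\tau u'$ if
$u'$ results from $u$ by inserting zero or more occurrences of
$\tau$. Let $\approx_\tau$ be the least equivalence relation on $V$ that
contains all pairs $v \leq_\tau v'$ with \emph{both} $v$ and $v'$ in
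$V$. A subset of $V$ is \emph{$\tau$-closed} if it is a union of classes
of $\approx_\tau$.

If $U$ is $\tau$-closed, then losing occurrences of $\tau$ does no
harm, and a single shuffle can check the parity by marking the
separators at which the current count is odd. Let $z_\alpha = abb$ and
$z_\beta = aab$.

\begin{lemma}\label{lemma:marking}
Given a block system $(V,U)$, the languages $X_V$, $z_\alpha^*$ and
$z_\beta^*$ are star-free. If $U$ is $\tau$-closed, then there is a
star-free language $R$ such that $L(V,U) = X_V \cap (R \sh z_\tau^*)$.
\end{lemma}

\section{A Counterexample-Based Method for Proving Inexpressibility}
\label{sec:counterexamples}

This section shows that no expression can count a difference between
blocks that escapes both shuffles of Lemma \ref{lemma:marking}. To
this end we surround each token with fillers. Let $\Theta =
\set{\alpha,\beta,\sigma,\sharp}$. For $N \geq 9$, put $F_N =
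(a^Nb^N)^Na^N$ and define the morphism $\kappa_N : \Theta^* \to \Sigma^*$
by:
\[\begin{array}{l@{\qquad}l}
\kappa_N(\alpha) = F_N\, bab\, F_N, & \kappa_N(\beta) = F_N\, b^N aba\, b^N F_N, \\
\kappa_N(\sigma) = F_N\, b^3\, F_N, & \kappa_N(\sharp) = F_N\, b^6\, F_N.
\end{array}\]
Then $\kappa_N(u) \in \Enc_9(\set{u})$ for all $u \in \Theta^+$. If $h$ is
$n$-stable, the morphism $h \circ \kappa_N$ is the same for all $N \geq
\max(n,9)$, and we denote it by $\hat{h}$.

The following lemma is the core of the proof. It concerns idempotent
labels, which describe the ways of splitting that can be repeated
along a word. If such a label uses both sides, then it overlooks
$\alpha$ or it overlooks $\beta$. The underlying reason is that every
word of length three has one of the factors $bb$, $bab$, $aa$ and
$aba$. The first two can hide an $\alpha$ and the last two a $\beta$.

\begin{lemma}\label{lemma:insertion}
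Let $h : \Sigma^* \to M$ be a stable abstraction, let $g = \spl{h}$, and
let $t=(t_1,t_2)$ be an idempotent of $M \times M$ with $t_1 \neq 1$ and
$t_2 \neq 1$. Then there exists $\tau \in \set{\alpha,\beta}$ such that,
for all $u,u' \in \Theta^+$:
\[t \in \hat{g}(u) \ \text{ and } \ u \leq_\tau u'
\quad\Longrightarrow\quad t \in \hat{g}(u')\enspace.\]
\end{lemma}

Fix a block system $(V,U)$ and two blocks $v_0 \in U$ and $v_1 \in V
\setminus U$. A \emph{counterexample} to a stable abstraction $h$ is a
pair of words $x,y \in (V\sharp)^*$ such that
\[\hat{h}(x\,v_0\sharp\,y) = \hat{h}(x\,v_1\sharp\,y)\enspace.\]
Exactly one of these two token words has its image under $\kappa_N$ in
$L(V,U)$, so a counterexample proves that $h$ does not recognize
$L(V,U)$. We answer each refinement of $h$ with a new counterexample.

\begin{lemma}\label{lemma:refinement}
Assume that $v_0 \approx_\alpha v_1$ and $v_0 \approx_\beta v_1$. If a
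stable abstraction $h$ has a counterexample, then so do $\cut{h}$ and
$\spl{h}$.
\end{lemma}

For $\spl{h}$, the proof examines the labels one at a time. A label
with an empty side is handled by the old counterexample, and the other
idempotent labels by Lemma \ref{lemma:insertion}. That lemma only
inserts tokens, whereas a path from $v_0$ to $v_1$ may also delete
them. Here the bound on the set of labels is essential. It lets us work
in a finite group, where a counting argument reverses the insertions.

\begin{theorem}\label{thm:criteria}
For all block systems $(V,U)$:
\begin{compactenum}
\item\label{it:pos} If $U = U_\alpha \sd U_\beta$, where each $U_\tau
  \subseteq V$ is star-free and $\tau$-closed, then $L(V,U) \in
  \Mix_1$.
\item\label{it:neg} If there are $v_0 \in U$ and $v_1 \in V \setminus U$
  with $v_0 \approx_\alpha v_1$ and $v_0 \approx_\beta v_1$, then $L(V,U)
  \notin \Mix$.
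\end{compactenum}
\end{theorem}

\begin{example}\label{ex:small}
Let $V = \set{\alpha\beta,\ \beta\alpha,\ \alpha\beta\alpha,\
\beta\alpha\beta}$ and $U = \set{\alpha\beta}$. We have $\alpha\beta
\approx_\alpha \beta\alpha$ through $\alpha\beta\alpha$, and $\alpha\beta
\approx_\beta \beta\alpha$ through $\beta\alpha\beta$. Hence $L(V,U)$ is
not intermixed. Yet it satisfies (\ref{eq:identities}), because
membership is not affected by replacing a factor $c^9$ with $c^{10}$, or
a factor $c^9d^9$ with $(c^9d^9)^2$, for letters $c,d$. If either block
of length three is removed from $V$, then $U$ becomes $\alpha$-closed or
$\beta$-closed, and the language becomes intermixed.
\hfill$\blacksquare$
\end{example}

\section{A Reduction from Turing Machines}
\label{sec:machines}

We keep the short $\beta$-path of Example \ref{ex:small}, and replace
its $\alpha$-path by one that follows a computation.

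Let $\M$ be a deterministic Turing machine with states $Q$, tape
alphabet $\Gamma$ and a one-way infinite tape, whose head moves by one
cell at each step. It has an accepting and a rejecting state, which
are distinct and have no transitions. A \emph{configuration} is a word
of $C = \Gamma^*(Q\times\Gamma)\Gamma^*$, and $\vdash$ is the step
relation. A move to the right from the last cell appends a blank cell,
and a move to the left from the first cell is blocked. Cells are never
removed, so $c \vdash c'$ implies $|c| \leq |c'|$. The initial
configuration $\cin$ consists of one blank cell, and $C_{\mathrm{rej}}$
is the set of configurations with the rejecting state. We say that
$\M$ \emph{accepts} (\emph{rejects}) if its computation from $\cin$
reaches the accepting (rejecting) state.

Take a new padding symbol $\square$ and let $\Omega = \Gamma \cup (Q
\times \Gamma) \cup \set{\square} = \set{s_1,\ldots,s_\ell}$. For padded
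configurations $d = c\,\square^i$ and $d' = c'\square^j$, we write $d \to
d'$ if $c \vdash c'$ and $|d|=|d'|$. For $s,s' \in \Omega$, we define the
\emph{cell}
\[\tuple{s,s'} = \sigma\alpha^{e_1}\,\sigma\alpha^{e_2} \cdots
\sigma\alpha^{e_\ell}\,\beta\enspace,\]
where $e_i=1$ if $s_i \in \set{s,s'}$ and $e_i=0$ otherwise. This
notation is extended position by position to pairs of words of equal
length, and $\tuple{d}$ stands for $\tuple{d,d}$. Observe that both
$\tuple{d}$ and $\tuple{d'}$ are below $\tuple{d,d'}$ in the order
$\leq_\alpha$. For $D \subseteq C$, let:
\[\begin{array}{lcl}
\Cnf(D) & = & \set{\tuple{d} \mid d \in D\,\square^*}\enspace, \\
\Bod(D) & = & \Cnf(D) \cup \set{\tuple{d,d'} \mid d \in D\,\square^*,\ d \to d'}\enspace.
\end{array}\]
The language associated with $\M$ is $L_\M = L(V_\M,U_\M)$, where:
\[\begin{array}{lcl}
V_\M & = & \set{\alpha\beta,\beta\alpha}\,\Bod(C) \ \cup\
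  \alpha\beta\alpha\,\Cnf(C_{\mathrm{rej}}) \ \cup\
  \beta\alpha\beta\,\Cnf(\set{\cin})\enspace, \\
U_\M & = & \alpha\beta\,\Cnf(\set{\cin})\enspace.
\end{array}\]

Intuitively, $\approx_\alpha$ sees two copies of the configuration
graph, tagged by $\alpha\beta$ and $\beta\alpha$ and joined at the
rejecting configurations. The relation $\approx_\beta$ sees no step of
the machine, and joins the copies at the initial configuration. If
$\M$ rejects, then both relations connect the two copies of a
sufficiently padded $\cin$. If $\M$ accepts, then the component of
$\cin$ is finite, up to padding. One shuffle counts the blocks in the
first copy of this component, a second one counts those among them
that are not initial, and the difference counts $U_\M$.

\begin{theorem}\label{thm:main}
From a Turing machine $\M$ one can compute a finite automaton for
$L_\M \subseteq \set{a,b}^*$, and:
\begin{compactenum}
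\item\label{it:accept} If $\M$ accepts, then $L_\M \in \Mix_1$.
\item\label{it:reject} If $\M$ rejects, then $L_\M \notin \Mix$.
\end{compactenum}
\end{theorem}

No claim is needed for machines that diverge, since the accepting and
the rejecting machines are recursively inseparable.

\begin{corollary}\label{cor:undecidable}
Over any alphabet with at least two letters, the membership problem is
undecidable for every class $\mathcal{K}$ with $\Mix_1 \subseteq
\mathcal{K} \subseteq \Mix$, and it is $\Sigma^0_1$-complete for $\Mix$
and for $\Mix_1$. Over one letter, membership in $\Mix$ is decidable.
\end{corollary}

An \emph{$\omega$-identity} is an equation between two terms built from
$a$ and $b$ by product and $\omega$-power. A regular language satisfies
it if both terms have the same value in its syntactic monoid. An
identity with variables for letters, such as (\ref{eq:identities}), or
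for words, as in Sch\"utzenberger's theorem, amounts to the recursive
set of its instances.

\begin{corollary}\label{cor:identities}
There is no recursively enumerable set of $\omega$-identities such that
the regular languages satisfying it are exactly the intermixed
ones. No computable function of the size of an automaton for an
intermixed language bounds the size of a smallest expression for it.
\end{corollary}

\section{Conclusions}

Adding shuffle to star-free expressions makes their membership problem
undecidable, already with two letters and one level of shuffle. Any
characterization that answers Restivo's question must therefore be
non-effective. The proof uses a bounded labeling of separating
conjunctions on words, where it yields a limit on
expressiveness that holds at every nesting depth. It does not tell
whether the nesting depth of shuffle induces a strict hierarchy inside
$\Mix$, which we leave for future work.

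\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lemma:labels}}

\begin{proof}
The set $\cut{h}(w)$ determines $h(w)$, which is the product of the
components of any of its pairs. Moreover:
\[\cut{h}(uv) = \set{(p,q\,h(v)) \mid (p,q) \in \cut{h}(u)} \cup
\set{(h(u)\,p,q) \mid (p,q) \in \cut{h}(v)}\enspace.\]
Thus $\cut{h}(uv)$ depends only on $\cut{h}(u)$ and $\cut{h}(v)$, which
makes the image of $\cut{h}$ a finite monoid and $\cut{h}$ a morphism.

A split of $uv$ consists of a split of $u$ and a split of $v$, so
$\spl{h}(uv) = \spl{h}(u)\spl{h}(v)$ as a product of sets. Since
$h^{-1}(1)=\set{\varepsilon}$, the only pair of $\spl{h}(w)$ with second
component $1$ is $(h(w),1)$. Hence both morphisms refine $h$. In
particular, they separate $\varepsilon$ from all other words.

If $h$ recognizes $K_1$ and $K_2$, then it recognizes their boolean
combinations. Also, $w \in K_1K_2$ iff $\cut{h}(w)$ meets $h(K_1) \times
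h(K_2)$, and $w \in K_1 \sh K_2$ iff $\spl{h}(w)$ meets this set. As
$h_0$ recognizes the atomic expressions, and each construction refines
its argument, the last claim follows by induction on expressions. \qed
\end{proof}

\subsection{Proof of Lemma \ref{lemma:seam}}

\begin{proof}
For each run, choose a side that receives at least $n$ of its letters,
and call it the owner of the run. If all runs have the same owner,
then (\ref{it:owner}) holds. Otherwise two consecutive runs have
different owners. Let $w=w'w''$ be the factorization at their
border. Extend the split to $w'xw''$ by giving each $a$ of $x$ to the
owner of the adjacent run of $a$'s, and each $b$ of $x$ to the owner of
the adjacent run of $b$'s. In each part, this only lengthens a factor
$c^i$, with $c \in \Sigma$ and $i \geq n$. The label is therefore
unchanged, and (\ref{it:seam}) holds. \qed
\end{proof}

\subsection{Proof of Lemma \ref{lemma:stable}}

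\begin{proof}
The abstraction $h_0$ is $2$-stable. Let $h$ be $n$-stable.

Consider first $\cut{h}$, and a word $u$ with $h(u^n)=h(u^{n+1})$. For
$m \geq 0$, the set $\cut{h}(u^{m+1})$ consists of the pairs
$(h(u^iu'),h(u''u^j))$ with $u=u'u''$ and $i+j=m$. If $m=2n$, the larger
of $i,j$ can be increased by one without changing the pair. If
$m=2n+1$, it can be decreased by one. So $\cut{h}(u^k) =
\cut{h}(u^{k+1})$ for $k=2n+1$. Taking for $u$ the words $a$, $b$ and
$a^kb^k$ shows that $\cut{h}$ is $k$-stable.

Now let $g=\spl{h}$. For a letter $c$, we have $g(c^m) =
\set{(h(c^i),h(c^j)) \mid i+j=m}$, and the same argument gives
$g(c^{2n})=g(c^{2n+1})$. Let $u=a^{2n}b^{2n}$ and $m \geq n$. We show
that $g(u^m) \subseteq g(u^{m+1})$, by applying Lemma \ref{lemma:seam}
to a split of $u^m$.
\begin{compactitem}[-]
\item In case (\ref{it:owner}), one part $w_i$ is a product of $m$
  words $a^pb^q$ with $p,q \geq n$. Then $h(w_i) = h((a^nb^n)^m) =
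  h(w_iu)$, and we append $u$ to side $i$.
\item In case (\ref{it:seam}), we insert $u$ if $w'$ ends with $b$, and
  $b^{2n}a^{2n}$ if $w'$ ends with $a$. The resulting word is $u^{m+1}$.
\end{compactitem}
An increasing chain of subsets of a finite set is eventually
constant. Since $g(a^Nb^N)=g(u)$ for $N \geq 2n$, it follows that $g$ is
$N$-stable for all large $N$. \qed
\end{proof}

\subsection{Proof of Lemma \ref{lemma:encoding}}

\begin{proof}
For each fixed $i$, a first-order formula states that a position lies
in a run of length at least $i$. A word is well formed iff it is
non-empty, its first and last positions lie in long runs, and every
maximal non-empty interval of positions outside long runs spells one
of the six words in the table. This is a first-order property, and so
is the condition that all long runs have length at least $j$.

In a well formed word $w$, the first positions of the non-empty gaps,
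and the tokens of these gaps, are first-order definable. With the
order of $w$, these positions form a copy of $\tok(w)$. Take a
first-order, respectively monadic second-order, sentence for $K$,
relativize it to this copy, and add the above conditions. The result
is a sentence of the same logic that defines $\Enc_j(K)$. \qed
\end{proof}

\subsection{Proof of Lemma \ref{lemma:marking}}

\begin{proof}
A non-empty word is in $z_\tau^*$ iff it begins and ends with $z_\tau$
and all its factors of length three are cyclic shifts of $z_\tau$. Thus
$z_\tau^*$ is star-free. Let $K$ be the set of token words $v_1s_1 \cdots
v_ns_n$, with $n \geq 0$, $v_i \in V$ and $s_i \in \set{\sharp,\flat}$,
such that, putting $s_0=\sharp$:
\begin{equation}\label{eq:marks}
s_n = \sharp \qquad\text{and}\qquad
(s_i \neq s_{i-1} \iff v_i \in U) \ \text{ for } 1 \leq i \leq n\enspace.
\end{equation}
Given $v_1,\ldots,v_n$, such $s_1,\ldots,s_n$ exist iff the number of
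indices $i$ with $v_i \in U$ is even. Both $K$ and $(V\sharp)^*$ are
first-order definable, by relativizing sentences for $V$ and $U$ to the
intervals delimited by separators. By Lemma \ref{lemma:encoding},
$X_V$ and $R = \Enc_7(K)$ are star-free. Assuming that $U$ is
$\tau$-closed, we prove $L(V,U) = X_V \cap (R \sh z_\tau^*)$.

``$\subseteq$'' Let $w \in L(V,U)$, with $\tok(w) = v_1\sharp \cdots
v_n\sharp$, and choose the $s_i$ as in (\ref{eq:marks}). For each $i$
with $s_i=\flat$, there is an occurrence of $z_\tau$ across the left
border of the $i$-th gap $b^6$. Give these disjoint occurrences to side
$2$, and all other positions to side $1$. Each long run loses at most
two letters and remains long. The chosen gaps become $b^4$ or $b^5$,
and the other gaps are unchanged. Thus $w_1 \in R$ and $w_2 \in
z_\tau^*$.

``$\supseteq$'' Let $w = r_0g_1r_1 \cdots g_mr_m \in X_V$ have a split
with $w_1 \in R$ and $w_2 \in z_\tau^*$. The letters that side $2$ takes
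from a factor of $w$ form a factor of $w_2$. As $w_2$ contains neither
$aaa$ nor $bbb$, side $2$ takes at most two letters from each run. So
$w_1 = r'_0g'_1r'_1 \cdots g'_mr'_m$, where $r'_i$ and $g'_i$ are what
remains of $r_i$ and $g_i$, and $|r'_i| \geq 7$.

A non-empty gap $g_i$ lies between two long runs of the same letter
$c$. If $g'_i \in c^*$, then $r'_{i-1}g'_ir'_i$ lies within one long run
of $w_1$, and we say that $g_i$ vanishes. Otherwise, since $|g'_i| \leq
6$, removing the leading and trailing $c$'s from $g'_i$ leaves a gap of
$w_1$. Every non-empty gap of $w_1$ arises in this way. Using that $w_1$
is well formed, we have the following cases:
\begin{compactitem}[-]
\item $g_i=b^3$. It leaves $b$, $b^2$ or $b^3$, and only $b^3$ is
  allowed.
\item $g_i=b^6$. It leaves $b^4$, $b^5$ or $b^6$, whose token is $\flat$
  or $\sharp$.
\item $g_i=bab$. If it does not vanish, it leaves $b$, $bb$ or $bab$,
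  and only $bab$ is allowed. If it vanishes, then $w_2$ has a factor
  $bb$ or $bab$. No word of $(aab)^*$ does, so $\tau=\alpha$.
\item $g_i=aba$. If it does not vanish, it leaves $a$, $aa$ or $aba$,
  and only $aba$ is allowed. If it vanishes, then $w_2$ has a factor
  $aa$ or $aba$. No word of $(abb)^*$ does, so $\tau=\beta$.
\end{compactitem}
Hence, if $\tok(w) = v_1\sharp \cdots v_n\sharp$, then $\tok(w_1) =
v'_1s_1 \cdots v'_ns_n$, with $v'_i \leq_\tau v_i$ and $s_i \in
\set{\sharp,\flat}$. We have $v_i \in V$ because $w \in X_V$, and $v'_i
\in V$ because $w_1 \in R$. As $U$ is $\tau$-closed, $v_i \in U$ iff $v'_i
\in U$. By (\ref{eq:marks}), this holds for an even number of indices,
so $w \in L(V,U)$. \qed
\end{proof}

\subsection{Proof of Lemma \ref{lemma:insertion}}

\begin{proof}
Let $h$ be $n$-stable. By Lemma \ref{lemma:stable}, we can choose $N
\geq \max(2n,9)$ such that $g$ is $N$-stable. Write $F=F_N$ and
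$f=h(F)$. Then $h$ maps every $n$-filler to $f$, and $g$ maps every
$N$-filler to $g(F)$. In particular, $f$ and $g(F)$ are
idempotent. For $\tau \in \set{\alpha,\beta}$, let
\[J_\tau = \set{m \in M \mid (f,m) \in \hat{g}(\tau)}\enspace.\]
By exchanging the sides, we also have $(m,f) \in \hat{g}(\tau)$ for all
$m \in J_\tau$.

\begin{fact}\label{fact:ideal}
The sets $J_\alpha$ and $J_\beta$ are ideals of $M$.
\end{fact}
We first show that $(f,p) \in g(F)$ for all $p \in M$. Let $p = h(c_1
\cdots c_r)$, with $c_i \in \Sigma$. Give the word $(a^Nb^N)^{N+r}a^N$ to
side $1$. For each $i$, insert $c_i$ into the run of the same letter in
the $i$-th factor $a^Nb^N$, and give it to side $2$. This is a split of
an $N$-filler with label $(f,p)$, as required. Now $\kappa_N(\tau)$
begins and ends with $F$, so $\hat{g}(\tau) =
g(F)\,\hat{g}(\tau)\,g(F)$. For $m \in J_\tau$ and $p,q \in M$, this set
contains $(f,p)(f,m)(f,q) = (f,pmq)$, which proves Fact
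\ref{fact:ideal}.

\begin{fact}\label{fact:cover}
We have $h(a^n) \in J_\alpha \cap J_\beta$, and every idempotent $m \neq
1$ of $M$ belongs to $J_\alpha \cup J_\beta$.
\end{fact}
Let $F' = (a^Nb^N)^{N-1}a^N$, so that $\kappa_N(\alpha) =
F'b^Na^N\,bab\,a^Nb^NF'$. The following splits exist, and in each of
them the first part is an $n$-filler:
\[\begin{array}{c@{\qquad}l@{\qquad}l}
\text{word} & \text{first part} & \text{second part} \\ \hline
\kappa_N(\alpha) & FF & bab \\
\kappa_N(\alpha) & FaF & bb \\
\kappa_N(\alpha) & F'b^{2N+2}F' & a^{2N+1} \\
\kappa_N(\beta) & Fb^{2N}F & aba \\
\kappa_N(\beta) & Fb^{2N+1}F & aa
\end{array}\]
Thus $J_\alpha$ contains $h(bab)$, $h(bb)$ and $h(a^{2N+1})=h(a^n)$. The
ideal $J_\beta$ contains $h(aba)$ and $h(aa)$, hence also $h(a^n)$. An
idempotent $m \neq 1$ equals $h(w)=h(w^3)$ for some non-empty $w$, and
$w^3$ has one of the factors $bb$, $bab$, $aa$, $aba$. Together with
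Fact \ref{fact:ideal}, this proves Fact \ref{fact:cover}.

\smallskip
We now choose $\tau$. We may assume that $t \in \hat{g}(u)$ for some $u
\in \Theta^+$, since otherwise there is nothing to prove. The word
$\kappa_N(u)$ begins with $a^N$, so one part of each of its splits has
the factor $a^n$. Hence one of $t_1,t_2$ lies in $J_\alpha \cap
J_\beta$. The other is an idempotent different from $1$, so it lies in
$J_\alpha \cup J_\beta$. We fix $\tau$ such that $t_1,t_2 \in J_\tau$.

It suffices to treat a single insertion. Let $t \in \hat{g}(xy)$, where
$x,y \in \Theta^*$ and $xy \neq \varepsilon$. We prove that $t \in
\hat{g}(x\tau y)$. Since $\kappa_N(x)$ ends with $F$ or $\kappa_N(y)$
begins with $F$, we have $\hat{g}(xy) =
\hat{g}(x)\,g(F)\,\hat{g}(y)$. Write $t=pmq$, with $p=(p_1,p_2) \in
\hat{g}(x)$, $m=(m_1,m_2) \in g(F)$ and $q=(q_1,q_2) \in \hat{g}(y)$. We
need a pair $m' \in \hat{g}(\tau)$ such that $pm'q=t$. Apply Lemma
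\ref{lemma:seam} to a split of $F$ with label $m$.
\begin{compactitem}[-]
\item Side $1$ receives at least $n$ letters of every run. Then its
  part is an $n$-filler, so $m_1=f$. Put $m' =
  (f,\ m_2q_2\,t_2\,p_2m_2)$. As $t_2$ lies in the ideal $J_\tau$, we
  have $m' \in \hat{g}(\tau)$. Moreover, $pm'q = (t_1,t_2^3) = t$.
\item Side $2$ receives at least $n$ letters of every run. This case
  is symmetric, using $t_1 \in J_\tau$.
\item There is a factorization $F=w'w''$ as in Lemma
  \ref{lemma:seam}(\ref{it:seam}). Then $m \in
  g(w'\kappa_N(\tau)w'')$. The words $w'F$ and $Fw''$ are $N$-fillers,
  so $g(w'F)=g(Fw'')=g(F)$ and $g(w'\kappa_N(\tau)w'') =
  \hat{g}(\tau)$. We take $m'=m$. \qed
\end{compactitem}
\end{proof}

\subsection{Proof of Lemma \ref{lemma:refinement}}

\begin{proof}
Let $(x,y)$ be a counterexample to $h : \Sigma^* \to M$. Both $\cut{h}$
and $\spl{h}$ are stable, by Lemma \ref{lemma:stable}.

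\smallskip\noindent
\emph{The case $g=\cut{h}$.} Fix $N \geq 9$ such that $h$ and $g$ are
$N$-stable. Let $u_i = x\,v_i\sharp\,y$ for $i=0,1$, and choose $k \geq
1$ such that $f=\hat{h}(u_0)^k$ is idempotent. The words $A = u_0^k$ and
$B = u_1u_0^{k-1}$ satisfy $\hat{h}(A)=\hat{h}(B)=f$. Consider the
images under $\kappa_N$ of $AABAA$ and $AABBA$. A factorization of
either image cuts one of the five factors into two words $w',w''$,
possibly empty. The resulting pair is:
\begin{compactitem}[-]
\item $(h(w'),h(w'')f)$ for the first factor,
\item $(fh(w'),h(w'')f)$ for an inner factor, and
\item $(fh(w'),h(w''))$ for the last factor.
\end{compactitem}
In both words the outer factors are $A$, and the set of inner factors
is $\set{A,B}$. Hence $\hat{g}(AABAA) = \hat{g}(AABBA)$, and
$(AABx,\ yu_0^{k-1}A)$ is a counterexample to $g$.

\smallskip\noindent
\emph{The case $g=\spl{h}$.} The set $S = \hat{g}((V\sharp)^+)$ is a
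finite semigroup, whose elements are subsets of $M \times M$. Choose an
idempotent $E \in S$ such that the monoid $G=ESE$ has the fewest
elements. If $E' \in G$ is idempotent, then $E'SE' \subseteq G$, so
these two monoids are equal, and so are their identities $E'$ and
$E$. A finite monoid with only one idempotent is a group. Thus $G$ is a
group with identity $E$.

Fix $u_E \in (V\sharp)^+$ with $\hat{g}(u_E)=E$. For each $v \in V$, put
\[u_v = u_E\,x\,v\sharp\,y\,u_E \qquad\text{and}\qquad
[v] = \hat{g}(u_v) \in G\enspace.\]
We show that $[v_0]=[v_1]$, which makes $(u_Ex,\ yu_E)$ a counterexample
to $g$. Let $D = [v_1][v_0]^{-1} \in G$.

\begin{fact}\label{fact:idempotents}
Every idempotent pair $t=(t_1,t_2) \in E$ belongs to $D$.
\end{fact}
Suppose first that $t_2=1$. For every $u \in \Theta^*$, we then have $t
\in \hat{g}(u)$ iff $\hat{h}(u)=t_1$. Choose $u' \in (V\sharp)^+$ with
$\hat{g}(u')=[v_0]^{-1}$. Since $(x,y)$ is a counterexample to $h$, we
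have $\hat{h}(u_{v_0}u') = \hat{h}(u_{v_1}u')$. From $t \in E =
\hat{g}(u_{v_0}u')$ we obtain $t \in \hat{g}(u_{v_1}u') = D$. The case
$t_1=1$ is symmetric.

Otherwise, let $\tau$ be the token given for $t$ by Lemma
\ref{lemma:insertion}, and define
\[Z(v) = \set{P \in G \mid t \in [v]P}\enspace, \quad\text{for } v \in V.\]
The map $P \mapsto [v]P$ is a permutation of $G$. So $|Z(v)|$ is the
number of elements of $G$ that contain $t$, which does not depend on
$v$. Let $v \leq_\tau v'$ be blocks and $P \in Z(v)$, say
$P=\hat{g}(u')$. Then $t \in \hat{g}(u_vu')$ and $u_vu' \leq_\tau
u_{v'}u'$, so $P \in Z(v')$ by Lemma \ref{lemma:insertion}. Hence $Z(v)
\subseteq Z(v')$, and these sets are equal because they have the same
finite size. It follows that $Z$ is constant on each class of
$\approx_\tau$. Whichever token $\tau$ is, the hypothesis gives $v_0
\approx_\tau v_1$. As $[v_0]^{-1} \in Z(v_0)$, we get $[v_0]^{-1} \in
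Z(v_1)$, that is, $t \in D$. This proves Fact \ref{fact:idempotents}.

\smallskip
Next we show that $E \subseteq D$. Let $s \in E$ and $r=|E|+2$. Since
$E=E^r$, we can write $s=s_1 \cdots s_r$ with all $s_i \in E$. The set
$E$ is closed under product, so there are $1 \leq i < j \leq r-1$ with
$s_1 \cdots s_i = s_1 \cdots s_j$. The idempotent $t = (s_{i+1} \cdots
s_j)^\omega$ belongs to $E$, hence to $D$, and
\[s = (s_1 \cdots s_i)\,t\,(s_{j+1} \cdots s_r) \in EDE = D\enspace.\]
Finally, the product of sets is monotone, so $D^i = D^iE \subseteq
D^{i+1}$ for all $i \geq 1$. Therefore $E \subseteq D \subseteq D^{|G|} =
E$. We conclude that $D=E$ and $[v_0]=[v_1]$. \qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:criteria}}

\begin{proof}
For Part (\ref{it:pos}), a sequence of blocks has an even number of
terms in $U_\alpha \sd U_\beta$ iff its numbers of terms in $U_\alpha$
and in $U_\beta$ have the same parity. Applying Lemma
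\ref{lemma:marking} to $(V,U_\alpha)$ and $(V,U_\beta)$ gives star-free
languages $R_\alpha$ and $R_\beta$ such that
\[L(V,U) = X_V \setminus \big((R_\alpha \sh (abb)^*) \sd
(R_\beta \sh (aab)^*)\big) \in \Mix_1\enspace.\]

For Part (\ref{it:neg}), the pair $(\varepsilon,\varepsilon)$ is a
counterexample to $h_0$, which identifies all words of length at least
two. By Lemmas \ref{lemma:stable} and \ref{lemma:refinement}, every
$h_k$ has a counterexample, so no $h_k$ recognizes $L(V,U)$. By Lemma
\ref{lemma:labels}, this language is not intermixed. \qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
For $\Omega' \subseteq \Omega$, let $\tuple{\Omega'} = \set{\tuple{s} \mid s
\in \Omega'}$. Each cell has a single $\beta$, at its end, and bounded
length. Thus $\tuple{\Omega'}^*$ is first-order definable. The sets
$\Bod(C)$ and $\Cnf(C_{\mathrm{rej}})$ are finite unions of languages
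$\tuple{\Gamma}^* u \tuple{\Gamma}^*\tuple{\square}^*$ and
$\tuple{\Gamma}^* u \tuple{\square}^*$. Here $u$ encodes the cell under
the head, or the two cells changed by a step, and the second form
covers the steps that append a cell. For finite $D$, the sets
$\Cnf(D)$ and $\Bod(D)$ are finite unions of languages
$u\tuple{\square}^*$. All these sets are star-free. So $(V_\M,U_\M)$ is a
block system, computable from $\M$, and Lemma \ref{lemma:encoding}
yields an automaton for $L_\M$.

For Part (\ref{it:reject}), pad the configurations of the rejecting
computation to a common length, which gives $d_0 \to \cdots \to
d_m$. Let $v_0 = \alpha\beta\tuple{d_0} \in U_\M$ and $v_1 =
\beta\alpha\tuple{d_0} \in V_\M \setminus U_\M$. Both are below the block
$\beta\alpha\beta\tuple{d_0}$ for $\leq_\beta$, so $v_0 \approx_\beta
v_1$. For $\pi \in \set{\alpha\beta,\beta\alpha}$ and $i<m$, the blocks
$\pi\tuple{d_i}$ and $\pi\tuple{d_{i+1}}$ are below the block
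$\pi\tuple{d_i,d_{i+1}}$ for $\leq_\alpha$. Therefore
\[v_0 \approx_\alpha \alpha\beta\tuple{d_m} \approx_\alpha
\alpha\beta\alpha\tuple{d_m} \approx_\alpha \beta\alpha\tuple{d_m}
\approx_\alpha v_1\enspace,\]
and Theorem \ref{thm:criteria}(\ref{it:neg}) applies.

For Part (\ref{it:accept}), let $c_f$ be the last configuration of the
accepting computation, and $H = \set{c \in C \mid c \vdash^* c_f}$. This
set is finite, because steps do not shorten configurations. It
contains $\cin$ and is disjoint from $C_{\mathrm{rej}}$. Since $\M$ is
deterministic and $c_f$ has no successor, $c \vdash c'$ implies that $c
\in H$ iff $c' \in H$. Call $(d,d')$ \emph{legal} if $d$ is a padded
configuration and either $d=d'$ or $d \to d'$.

\begin{fact}\label{fact:bodies}
If $(d,d')$ and $(e,e')$ are legal and $\tuple{d,d'} \leq_\alpha
\tuple{e,e'}$, then $d \in H\square^*$ iff $e \in H\square^*$.
\end{fact}
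Indeed, $d$ has the same length as $e$, and agrees at each position
with $e$ or with $e'$. If $e=e'$, then $d=e$. Otherwise $e$ and $e'$
differ exactly at the old and the new position of the head. A word
that agrees with $e$ at one of them and with $e'$ at the other has zero
or two letters from $Q \times \Gamma$. So $d \in \set{e,e'}$, and Fact
\ref{fact:bodies} follows from the invariance of $H$ under steps.

Applied to equal encodings, Fact \ref{fact:bodies} shows that a legal
pair satisfies $\tuple{d,d'} \in \Bod(H)$ iff $d \in H\square^*$.
Consequently, $\Bod(H)$ is disjoint from $\Cnf(C_{\mathrm{rej}})$, and
for $u \leq_\alpha u'$ in $\Bod(C)$ we have $u \in \Bod(H)$ iff $u' \in
\Bod(H)$. Define the star-free sets
\[U_\alpha = \alpha\beta\,\Bod(H) \qquad\text{and}\qquad
U_\beta = U_\alpha \setminus U_\M\enspace.\]
As $U_\M \subseteq U_\alpha$, we have $U_\M = U_\alpha \sd U_\beta$. By
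Theorem \ref{thm:criteria}(\ref{it:pos}), it remains to check that each
$U_\tau$ is $\tau$-closed.

Every block has the form $\pi u$, where $\pi \in
\set{\alpha\beta,\beta\alpha,\alpha\beta\alpha,\beta\alpha\beta}$ is the
prefix before the first $\sigma$, and $u \in \Bod(C)$. If two blocks
satisfy $\pi u \leq_\tau \pi'u'$, then $\pi \leq_\tau \pi'$ and $u
\leq_\tau u'$.
\begin{compactitem}[-]
\item $\tau=\alpha$. We have $u \in \Bod(H)$ iff $u' \in \Bod(H)$. If
  $\pi=\pi'$, then both blocks or neither belong to $U_\alpha$. If $\pi
  \neq \pi'$, then $\pi'=\alpha\beta\alpha$ and $u' \in
  \Cnf(C_{\mathrm{rej}})$. So $u,u' \notin \Bod(H)$, and neither block
  belongs to $U_\alpha$.
\item $\tau=\beta$. A word of $\Bod(C)$ has exactly $\ell$ times as many
  $\sigma$'s as $\beta$'s, so $u=u'$. If $\pi=\pi'$, the blocks are
  equal. If $\pi \neq \pi'$, then $\pi'=\beta\alpha\beta$ and $u \in
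  \Cnf(\set{\cin})$, so neither block belongs to $U_\beta$. \qed
\end{compactitem}
\end{proof}

\subsection{Proof of Corollary \ref{cor:undecidable}}

\begin{proof}
Let $A \subseteq B$ be alphabets. The map $K \mapsto K \cap A^*$ commutes
with intersection, concatenation and shuffle, and sends complements in
$B^*$ to complements in $A^*$. Also, $A^*$ is star-free over $B$. Hence
a language contained in $A^*$ is in $\Mix$ (in $\Mix_1$) over $A$ iff it
is so over $B$, and Theorem \ref{thm:main} holds over every alphabet
containing $\Sigma$. By Lemmas \ref{lemma:labels} and
\ref{lemma:stable}, an intermixed subset of $a^*$ is finite or cofinite
in $a^*$. The converse is clear, which settles the case of one letter.

We use Kleene's recursion theorem \cite{Rogers67}, by which a machine
may be given its own description, effectively in any further
parameter. Suppose that membership in $\mathcal{K}$ is decidable. Let
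$\M$ compute an automaton for $L_\M$, reject if $L_\M \in \mathcal{K}$,
and accept otherwise. Either outcome contradicts Theorem
\ref{thm:main}.

Now let $\mathcal{K}$ be $\Mix$ or $\Mix_1$. Membership in $\mathcal{K}$
is in $\Sigma^0_1$: enumerate the expressions of the appropriate form,
convert each into an automaton and test it for equivalence with the
input. For hardness, given a machine $\mathcal{P}$, construct a machine
$\M$ that alternates the steps of $\mathcal{P}$ on the empty input with
those of this search for $L_\M$. It accepts if $\mathcal{P}$ halts
first, and rejects if the search succeeds first. The second outcome
would give both $L_\M \in \mathcal{K}$ and $L_\M \notin \Mix$, so it does
not occur. If $\mathcal{P}$ halts, then $\M$ accepts and $L_\M \in
\mathcal{K}$. If $\mathcal{P}$ does not halt, then the search never
succeeds and $L_\M \notin \mathcal{K}$. This is a many-one reduction
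from the halting problem. \qed
\end{proof}

\subsection{Proof of Corollary \ref{cor:identities}}

\begin{proof}
The syntactic monoid of a regular language is computable, so one can
decide whether the language satisfies a given $\omega$-identity. A
recursively enumerable characterizing set would let us enumerate the
automata whose language is not intermixed. Membership in $\Mix$, being
in $\Sigma^0_1$, would then be decidable. A computable bound on the
size of expressions would also make it decidable, by exhaustive
search. Both contradict Corollary \ref{cor:undecidable}. \qed
\end{proof}

\end{document}
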